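\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corr}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\FF}{\mathbb F}
\newcommand{\cV}{\mathcal V}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\Str}{\mathrm{Str}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\id}{\mathbf 1}
\newcommand{\ext}[1]{{\textstyle\bigwedge^{#1}}}

\begin{document}

\title[Harmonic Functions from R-Matrices]
{Harmonic Functions on String Link Diagrams from R-Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kerler and Wang that identifies the
exterior powers of the Lin--Tian--Wang random walk matrix of a string link with
the normalized graded parts of Ohtsuki's tangle functor. Inserting a creation
operator at a variable point of a diagram produces a harmonic function for the
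walk, and the theorem is read off from its boundary values.
\end{abstract}

\maketitle

\section{Introduction, Definitions, and Main Result}

\subsection{String Links and the Burau Matrix}

This note gives a local explanation of why two extensions of the Burau
representation to string links agree. One is defined by a random walk and the
other by an R-matrix. Both are governed by the matrices
\begin{equation}\label{eq-beta}
\beta=\begin{bmatrix}1-t&1\\ t&0\end{bmatrix}
\qquad\text{and}\qquad
\beta^{-1}=\begin{bmatrix}0&t^{-1}\\ 1&1-t^{-1}\end{bmatrix}.
\end{equation}
We write $s=t^{1/2}$ and work over the field $\FF=\mathbb Q(s)$.

An $n$-strand \emph{string link} is a tangle consisting of $n$ arcs, each
oriented from an endpoint at the bottom to an endpoint at the top. Stacking makes
these into a monoid $\Str(n)$. After a planar isotopy, any diagram is cut by
horizontal lines into \emph{slices}. Each slice consists of vertical strands and
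one \emph{elementary piece}, which is a cup, a cap, or a crossing of two upward
strands. All diagrams below are taken in this form.

\subsection{The Random Walk Matrix}\label{ss-walk}

Following a remark of Jones \cite{Jo87}, Lin, Tian, and Wang \cite{LTW98} let a
walker move along a diagram of $T\in\Str(n)$ in the direction of the orientation.
On reaching a crossing of sign $\pm$ along the upper strand, the walker either
stays on it, with weight $t^{\pm1}$, or drops to the lower strand, with weight
$1-t^{\pm1}$. Everywhere else it follows its strand with weight $1$. Thus it
passes from the $i$-th bottom end of a crossing to the $j$-th top end with weight
$(\beta^{\pm1})_{ji}$.

The weight of a path is the product of the weights along it. Let $\cR_n(T)_{ji}$
be the sum of the weights of all paths from the $i$-th bottom endpoint to the
$j$-th top endpoint. By \cite{LTW98} these series converge near $t=1$ to rational
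functions and define a representation $\cR_n$ of $\Str(n)$. We do not assume
these facts, as they come out of the proof.

\subsection{The Tangle Functor}\label{ss-functor}

Let $V=\FF^2$ be the space of column vectors, with basis $e_0,e_1$, and let $V^*$
be the space of row vectors, with dual basis $e_0^*,e_1^*$. Upward strands carry
$V$ and downward strands carry $V^*$. Write $e_{ij}=e_i\otimes e_j$, and set
\begin{equation}\label{eq-R}
R=\begin{bmatrix}
s^{-1}&0&0&0\\ 0&0&1&0\\ 0&1&s^{-1}-s&0\\ 0&0&0&-s
\end{bmatrix},
\qquad
h=\begin{bmatrix}s&0\\0&-s\end{bmatrix}
\end{equation}
in the bases $e_{00},e_{01},e_{10},e_{11}$ and $e_0,e_1$. A crossing of sign
$\pm$ is assigned $R^{\pm1}$. With $x\in V$ and $\phi\in V^*$, the other pieces
are assigned
\begin{equation}\label{eq-cups}
\begin{aligned}
\text{cups:}&\quad \textstyle\sum_i e_i\otimes e_i^*\,,
 &\qquad&\textstyle\sum_i e_i^*\otimes h^{-1}e_i\,,\\
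\text{caps:}&\quad x\otimes\phi\mapsto\phi hx\,,
 &&\phi\otimes x\mapsto\phi x\,.
\end{aligned}
\end{equation}
Tensoring with the identity on vertical strands gives an operator for each slice.
The composite of these operators depends only on the tangle $T$
\cite[Theorem~3.7 and Section~3.3]{Oh02}. It is the value $\cV(T)$ of Ohtsuki's
functor, here in the orientation convention of \cite{KW16}. This invariance is
the only result that we quote.

The maps \eqref{eq-R} and \eqref{eq-cups} have entries in $\mathbb Z[s^{\pm1}]$
and preserve the grading $\deg e_i=i$, $\deg e_i^*=-i$. For $T\in\Str(n)$ let
$\cW_{n,k}(T)$ be the restriction of $\cV(T)$ to the degree $k$ part $W_{n,k}$ of
$V^{\otimes n}$. Since $W_{n,0}$ is spanned by $\Omega=e_0^{\otimes n}$, we regard
$\cW_{n,0}(T)$ as a scalar.

This scalar is nonzero, for the following reason given in \cite{KW16}. At $s=1$
we have $R=R^{-1}$, so crossing changes have no effect. Changing crossings to make
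the diagram descending turns $T$ into a braid, and at $s=1$ every braid fixes
$\Omega$. Hence $\cW_{n,0}(T)=1$ at $s=1$, and there are representations
\[
\cW_{n,k/0}(T)=\cW_{n,0}(T)^{-1}\,\cW_{n,k}(T)\,.
\]

\subsection{Statement of the Theorem}

\begin{theorem}[Kerler--Wang \cite{KW16}]\label{thm-main}
For $0\le k\le n$ there is an isomorphism $J_n:\ext k\FF^n\to W_{n,k}$, sending
standard basis vectors to standard basis vectors times powers of $s$, such that
\[
J_n^{-1}\,\cW_{n,k/0}(T)\,J_n=\ext k\cR_n(T)
\qquad\text{for all }T\in\Str(n).
\]
\end{theorem}

\begin{corr}[\cite{KW16}]\label{corr-main}
For $k\geq1$, each $k\times k$ minor of $\cW_{n,1}(T)$ is a multiple of
$\cW_{n,0}(T)^{k-1}$ in $\mathbb Z[s^{\pm1}]$.
\end{corr}

Kerler and Wang compute both sides. They present $T$ as a partially closed braid,
express the walk through blocks of its Burau matrix, convert a partial quantum
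trace into a supertrace, and evaluate the latter by Schur complements. The last
step can also be done by Gaussian Berezin integration, the method of Kauffman and
Saleur \cite{KS91}; see \cite{HK26} for a recent development of that method.
Parallel exterior power formulas, for invariants defined by determinants, appear
in \cite{FM14,Ha16}.

Our proof does not compute $\cV(T)$. We insert one operator into the given diagram
and check, on a single crossing, cup, or cap, that it moves by the rule of the
walk. No braid presentation, supertrace, Gaussian integral, or determinant
identity is needed, and all $k$ are treated at once.

The ingredients have well-known sources. The inserted operators are those of
Jordan and Wigner \cite{JW28}, and their local relations are of the type satisfied
by the non-local currents of Bernard and Felder \cite{BF91}. The description of a
single R-matrix by exterior powers of $\beta$ is in \cite{KS91,Oh02}. The
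description of the walk by a linear system is in \cite{LTW98}; see also
\cite{KLW01}. The closest idea is due to Bar-Natan and van der Veen \cite{BV22},
whose ``$g$-rules'' govern both this walk and the passage of Heisenberg generators
through R-matrices; see also \cite{SV24}. Our contribution is to observe that the
fermionic form of this idea is enough to prove Theorem~\ref{thm-main}.

\subsection{Overview of the Argument}

Section~\ref{s-harm} shows that $\cR_n(T)$ relates the bottom and top values of
any harmonic function on a diagram. Section~\ref{s-ops} constructs such a function
from $\cV$. Section~\ref{s-proof} combines the two and closes with an example and
some comments.

\section{Harmonic Functions of the Random Walk}\label{s-harm}

In this section we replace the sum over paths by a rule for single steps. Fix a
diagram of $T\in\Str(n)$ with $L$ slices, and number the horizontal lines
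$0,\dots,L$ from the bottom. The \emph{node} $(\ell,i)$ is the $i$-th point from
the left at which the diagram meets line $\ell$.

From a node $p$ not on the top line, the orientation leads into exactly one slice.
Let $P_{qp}$ be the weight with which the walker leaves that slice at the node
$q$. For $p$ on the top line put $P_{qp}=0$. A function $G$ from the nodes to an
$\FF$-vector space is \emph{harmonic} if
\begin{equation}\label{eq-harm}
G(p)=\sum_q P_{qp}\,G(q)\qquad\text{for all $p$ not on the top line.}
\end{equation}

\begin{lemma}\label{lm-boundary}
The series $\cR_n(T)_{ji}$ converge near $t=1$ to rational functions, and every
harmonic function satisfies
\[
G(0,i)=\sum_{j=1}^n\cR_n(T)_{ji}\,G(L,j)\,.
\]
\end{lemma}

\begin{proof}
At $t=1$ the walker follows its strand, and every strand ends at the top. So $P$
is then a nilpotent matrix of zeros and ones. For $t$ near $1$ the matrix
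$(|P_{qp}|)$ therefore has spectral radius less than $1$, and the sum over paths
$\sum_{N\ge0}P^N$ converges absolutely to $(\id-P)^{-1}$. Hence $\cR_n(T)_{ji}$ is
the entry of $(\id-P)^{-1}$ in row $(L,j)$ and column $(0,i)$, a rational
function.

View $G$ as a row vector. By \eqref{eq-harm}, $G'=G(\id-P)$ vanishes off the top
line, and it equals $G$ on the top line. Now evaluate $G=G'(\id-P)^{-1}$ at
$(0,i)$.
\end{proof}

\section{Creation Operators and the Tangle Functor}\label{s-ops}

We now introduce the operators to be inserted and move them across one slice.

\subsection{Creation Operators and Exterior Powers}

Let $f$ be the $2\times2$ matrix with $fe_0=e_1$ and $fe_1=0$. Define operators
$\kappa$ and $a$ on both $V$ and $V^*$ by
\[
\kappa(x)=h^{-1}x,\qquad a(x)=fx,\qquad
\kappa(\phi)=\phi h,\qquad a(\phi)=\phi hf.
\]
On any tensor product of copies of $V$ and $V^*$ put
\[
a_i=\kappa^{\otimes(i-1)}\otimes a\otimes\id\otimes\dots\otimes\id\,.
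\]
Since $f^2=0$ and $fh^{-1}=-h^{-1}f$, the operators $a_i$ on $V^{\otimes n}$
anticommute and have square zero. Writing $v_1,\dots,v_n$ for the standard basis
of $\FF^n$, we may thus define
\[
J_n:\ext*\FF^n\to V^{\otimes n},\qquad
v_{i_1}\wedge\dots\wedge v_{i_k}\mapsto a_{i_1}\cdots a_{i_k}\Omega\,.
\]
For $i_1<\dots<i_k$ this image is $s^{k-i_1-\dots-i_k}$ times the basis tensor
with $e_1$ exactly in the positions $i_1,\dots,i_k$. So $J_n$ is a graded
isomorphism of the kind required in Theorem~\ref{thm-main}. The next lemma is a
standard fact about exterior algebras.

\begin{lemma}\label{lm-ext}
Let $A$ be an $n\times n$ matrix and $F$ an endomorphism of $V^{\otimes n}$ with
$F\Omega=\lambda\Omega$. Then $J_n^{-1}FJ_n=\lambda\ext*A$ if and only if
\begin{equation}\label{eq-inter}
F\,a_i=\sum_j A_{ji}\,a_j\,F\qquad\text{for }i=1,\dots,n.
\end{equation}
\end{lemma}

\begin{proof}
Identify the two spaces by $J_n$, so that $\Omega=1$ and
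$a_i\omega=v_i\wedge\omega$. Then \eqref{eq-inter} reads
$F(v_i\wedge\omega)=Av_i\wedge F\omega$. Together with $F(1)=\lambda$ this
determines $F$ by induction on the degree, and $\lambda\ext*A$ satisfies both
conditions.
\end{proof}

\subsection{Insertions into a Diagram}

Write $K=\kappa\otimes\kappa$.

\begin{lemma}\label{lm-local}
The crossings, both cups $u$, and both caps $c$ satisfy
\begin{align}
R^{\pm1}a_i&=\textstyle\sum_j(\beta^{\pm1})_{ji}\,a_jR^{\pm1},
 & a_1u&=a_2u, & c\,a_1&=c\,a_2,\label{eq-move}\\
R^{\pm1}K&=KR^{\pm1}, & Ku&=u, & c\,K&=c.\label{eq-tail}
\end{align}
\end{lemma}

\begin{proof}
The map $J_2$ identifies $1,\,v_1,\,v_2,\,v_1\wedge v_2$ with
$e_{00},\,e_{10},\,s^{-1}e_{01},\,s^{-1}e_{11}$. By \eqref{eq-R}, the operator
$sR$ acts on this basis by
\[
1\mapsto1,\qquad v_1\mapsto(1-t)v_1+tv_2,\qquad v_2\mapsto v_1,\qquad
v_1\wedge v_2\mapsto-t\,v_1\wedge v_2\,.
\]
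Hence $J_2^{-1}R^{\pm1}J_2=s^{\mp1}\ext*\beta^{\pm1}$, and Lemma~\ref{lm-ext}
gives the first relation. Also $R$ commutes with $K$, which is a scalar on each
$W_{2,k}$.

For cups and caps, identify both $x\otimes\phi$ and $\phi\otimes x$ with the
$2\times2$ matrix $M=x\phi$. The definitions then read
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccccc}
 & a_1(M)&a_2(M)&K(M)&u&c(M)\\ \hline
V\otimes V^*& fM& h^{-1}Mhf& h^{-1}Mh&\id&\tr(hM)\\
V^*\otimes V& Mhf& fMh& h^{-1}Mh& h^{-1}&\tr(M)
\end{array}
\]
In each row $a_1u=f=a_2u$ and $c(a_1M)=\tr(hfM)=c(a_2M)$, while conjugation by $h$
preserves $u$ and $c$.
\end{proof}

Let $F_1,\dots,F_L$ be the operators of the slices, so that
$\cV(T)=F_L\cdots F_1$.

\begin{prop}\label{prop-harm}
The function $G(\ell,i)=F_L\cdots F_{\ell+1}\;a_i\;F_\ell\cdots F_1$ is harmonic.
\end{prop}

\begin{proof}
Let $\id\otimes E\otimes\id$ be the operator of the slice entered from the node
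$p$, where $E$ is the elementary piece. Every term of \eqref{eq-harm} has its
insertion directly above or below this slice, so the other slices contribute
common factors.

Suppose $p$ is an end of a vertical strand of the slice. We must show that
insertions at the two ends of this strand agree. If it lies to the left of $E$,
the insertions act trivially on the ends of $E$, and the claim is clear. If it
lies to the right, they act there by $K$, and the claim is \eqref{eq-tail}.

Suppose $p$ is an end of $E$. All insertions involved act by $\kappa$ on the
strands to the left of $E$ and trivially on those to the right. After removing
these common factors, \eqref{eq-harm} is \eqref{eq-move}.
\end{proof}

\section{Proof of the Theorem and Conclusions}\label{s-proof}

It remains to apply Lemma~\ref{lm-boundary} to the function just constructed.

\subsection{Proofs and an Example}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
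The harmonic function of Proposition~\ref{prop-harm} has the values
$G(0,i)=\cV(T)a_i$ and $G(L,j)=a_j\cV(T)$. Lemma~\ref{lm-boundary} gives
\[
\cV(T)\,a_i=\sum_j\cR_n(T)_{ji}\;a_j\,\cV(T)\,.
\]
Since $\cV(T)\Omega=\cW_{n,0}(T)\Omega$, Lemma~\ref{lm-ext} yields
\begin{equation}\label{eq-final}
J_n^{-1}\,\cV(T)\,J_n=\cW_{n,0}(T)\,\ext*\cR_n(T)\,.
\end{equation}
Restrict to degree $k$ and divide by $\cW_{n,0}(T)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corr-main}]
Degrees $1$ and $k$ of \eqref{eq-final} give
\[
\ext k\bigl(J_n^{-1}\cW_{n,1}(T)J_n\bigr)
=\cW_{n,0}(T)^{k-1}\,J_n^{-1}\cW_{n,k}(T)J_n\,.
\]
Up to powers of $s$, the entries on the left are the minors in question, and
$J_n^{-1}\cW_{n,k}(T)J_n$ has entries in $\mathbb Z[s^{\pm1}]$.
\end{proof}

To illustrate, let $S\in\Str(2)$ be obtained by closing the third strand of the
braid $\sigma_2\sigma_1^{-1}\sigma_2$. Write $x_i=\cV(S)a_i$ and $y_j=a_j\cV(S)$,
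and let $z$ be the value of $G$ on the closing arc. Harmonicity gives
\begin{gather*}
x_1=(1-t)y_2+tz,\qquad x_2=ty_2+(1-t)z,\\
z=t^{-1}y_1+(1-t^{-1})(1-t)y_2+(t-1)z\,.
\end{gather*}
Eliminating $z$ we find
\[
\cR_2(S)=\frac1{2-t}
\begin{bmatrix}1&t^{-1}-1\\ 1-t&3-t-t^{-1}\end{bmatrix}.
\]
From \eqref{eq-R} and \eqref{eq-cups} we get
$\cW_{2,0}(S)=s\cdot s^{-1}-s(s-s^{-1})=2-t$. Then \eqref{eq-final} gives
$\cW_{2,2}(S)=2-t^{-1}$. These are the values in the worked example of
\cite{KW16}.

\subsection{Concluding Comments}

We proved \eqref{eq-final} for the path sums of an arbitrary diagram. Its degree
one part therefore shows again that $\cR_n$ is independent of the diagram and
multiplicative.

The scalar $\cW_{n,0}(T)$ enters only as the initial value of the induction in
Lemma~\ref{lm-ext}, which is why no determinant has to be evaluated. The longer
computation in \cite{KW16} also expresses this scalar as a determinant built from
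a braid presentation. That formula is not part of Theorem~\ref{thm-main}, and we
do not rederive it.

Finally, the entries of $R$ are used only in Lemma~\ref{lm-local} and in checking
the grading and the nonvanishing of $\cW_{n,0}$. This suggests trying the same
argument on the multivariable comparison with the Gassner representation of
\cite{KLW01} that is conjectured in \cite{KW16}. We do not pursue it here.

\end{document}
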